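\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Filt}{Filt}
\newcommand{\rmod}[1]{\mbox{\rm Mod--}{#1}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}

\title{Enochs' conjecture implies the weak Vop\v enka principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enochs' conjecture asserts that every covering class of modules is closed under direct limits. Zhang recently found a counterexample under the assumption that there are no measurable cardinals. We show that the conjecture implies the weak Vop\v enka principle, that is, the large cardinal principle ``$\Ord$ is Woodin''. If this principle fails, then the Kronecker algebra over any field has a covering class of modules that is not closed under unions of countable chains. In particular, there is then a counterexample over a ring with $16$ elements.

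It follows that, over G\"odel--Bernays set theory with global choice, the failure of the conjecture is consistent with every first-order sentence that is consistent with ZFC. The proof is based on a general construction that extends precovering classes to covering ones.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Closure under direct limits is the main source of minimal approximations in module theory. By a theorem of Enochs \cite{E}, a precovering class with this closure property is covering. The converse statement, that every covering class of modules is closed under direct limits, is known as \emph{Enochs' conjecture}; see \cite[\S5.4]{GT} and \cite[\S5]{AST}. In their study of the classes $\varinjlim\mathcal C$, Positselski, P\v r\'\i hoda and Trlifaj showed that a covering class need not be closed under pure epimorphic images \cite[\S8]{PPT}. Their example is still closed under direct limits.

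The conjecture has been confirmed for several kinds of classes. It holds for the left class of a cotorsion pair whose right class is closed under direct limits \cite{AST}. It also holds for the classes $\Add M$ \cite{Sa} and $\Filt(\mathcal S)$ \cite{BS}, under a bound on the size of the modules involved or under additional set-theoretic assumptions. In the other direction, Zhang \cite{Z} constructed a counterexample over an algebra of infinite matrices, assuming that no measurable cardinal exists. His proof uses a countable module $K$ such that every homomorphism $K^I\to K$ depends on finitely many coordinates. This property fails as soon as $I$ is measurable, so the example gives no information in the presence of large cardinals.

Our goal is to show that counterexamples persist far beyond this point. The main result, Theorem~\ref{main}, says that \emph{if the weak Vop\v enka principle fails, then the Kronecker algebra over any field has a covering class of modules that is not closed under unions of countable chains}. By a theorem of Wilson \cite{W}, Enochs' conjecture for a single finite ring therefore implies that $\Ord$ is Woodin. Moreover, the conjecture cannot be proved from any consistent large cardinal axiom that is expressed by one first-order sentence, such as the existence of a proper class of supercompact, extendible, or huge cardinals (Corollary~\ref{strength}). We do not know whether, conversely, the weak Vop\v enka principle implies the conjecture.

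The counterexample comes from a more general fact. To each algebra $R$ over a field we attach a triangular matrix algebra $\widetilde R$ that has $R$ as a factor algebra. If the weak Vop\v enka principle fails, then \emph{every} precovering class of $R$-modules closed under direct summands has the form $\mathcal C\cap\rmod R$ for a covering class $\mathcal C$ of $\widetilde R$-modules (Theorem~\ref{trace}).

Let us indicate the method. A precover is usually made minimal by removing the redundant part of its kernel. We keep that part, and give it enough extra structure to exclude the non-invertible endomorphisms. The structure consists of four chains of subspaces indexed by all the ordinals. The modules are treated one after another, each at a higher level than its predecessors, so that later steps do not disturb the covers already obtained. The covers are built by attaching cells, and their minimality is proved by induction on the levels. This part of the argument is modelled on the small object argument and on Sullivan's minimal models \cite{Su}.

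This construction occupies Sections~\ref{cells} and~\ref{covers}, and needs no assumption on large cardinals. The failure of the weak Vop\v enka principle is used in Section~\ref{modules} to encode the chains in modules over a fixed algebra. There we rely on the linearization of the category of graphs due to Prze\'zdziecki \cite{P} and G\"obel--Prze\'zdziecki \cite{GP}. In Section~\ref{kronecker} we pass to the Kronecker algebra, following an idea of Ringel \cite{R}.

\section{Preliminaries}\label{prelim}

Since the conjecture concerns arbitrary classes, we work in G\"odel--Bernays set theory with global choice (GBC), which is a conservative extension of ZFC. Throughout, $k$ is a field, $\otimes$ is taken over $k$, algebras are non-zero unital $k$-algebras, and $\rmod R$ is the category of all right $R$-modules.

Let $\mathcal C$ be an isomorphism closed class of objects in a category. A morphism $p\colon C\to M$ with $C\in\mathcal C$ is a \emph{$\mathcal C$-precover} if all morphisms from objects of $\mathcal C$ to $M$ factor through $p$. It is a \emph{$\mathcal C$-cover} if, in addition, every $u\in\End C$ with $pu=p$ is invertible. The class $\mathcal C$ is \emph{precovering} (\emph{covering}) if all objects have $\mathcal C$-precovers ($\mathcal C$-covers).

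We will move covering classes between categories in two ways.

\begin{lemma}\label{adjoint}
Let $\Psi\colon\mathcal A\to\mathcal B$ be a fully faithful functor with a right adjoint $\Phi$. If $\mathcal C$ is covering in $\mathcal A$, then the essential image $\Psi(\mathcal C)$ is covering in $\mathcal B$.
\end{lemma}

\begin{proof}
If $C\to\Phi M$ is a $\mathcal C$-cover, then the adjoint morphism $\Psi C\to M$ is a $\Psi(\mathcal C)$-precover. The endomorphisms of $\Psi C$ over $M$ correspond to those of $C$ over $\Phi M$, so they are invertible.
\end{proof}

\begin{lemma}\label{torsion}
Let $\mathcal F\subseteq\rmod R$ be the torsion-free class of a torsion pair with torsion radical $\tau$, and let $\mathcal C$ be a covering class in the category $\mathcal F$. Then $\mathcal C'=\{M\mid M/\tau M\in\mathcal C\}$ is covering in $\rmod R$, and $\mathcal C'\cap\mathcal F=\mathcal C$.
\end{lemma}

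\begin{proof}
Given $M$, let $p\colon E\to M$ be the pullback of a $\mathcal C$-cover $C\to M/\tau M$. The exact sequence $0\to\tau M\to E\to C\to0$ shows that $p$ maps $\tau E$ isomorphically onto $\tau M$, and that $E\in\mathcal C'$. If $f\colon E'\to M$ with $E'\in\mathcal C'$, then the induced map $E'/\tau E'\to M/\tau M$ lifts to $C$, so $f$ lifts to $E$. An endomorphism $u$ of $E$ with $pu=p$ is the identity on $\tau E$ and induces an automorphism of $C$. Hence it is invertible. The last claim is clear.
\end{proof}

The \emph{weak Vop\v enka principle} (WVP), introduced in \cite{ART}, says that there is no sequence of graphs $(\Gamma_\delta\mid\delta\in\Ord)$ with exactly one homomorphism $\Gamma_\delta\to\Gamma_\beta$ when $\beta\le\delta$, and none when $\delta<\beta$. It follows from Vop\v enka's principle, and it implies that there is a proper class of measurable cardinals. Wilson \cite{W} proved that WVP is equivalent to ``$\Ord$ is Woodin'', which means that for each class $C$ there exists a $C$-strong cardinal.

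A \emph{$4$-space} is a vector space $T$ with four distinguished subspaces $T_1,\dots,T_4$. Morphisms of $4$-spaces are the linear maps that respect these subspaces. The $4$-spaces form a full subcategory of $\rmod\Lambda$, where $\Lambda$ is the (finite dimensional) path algebra of the four subspace quiver.

\begin{theorem}[G\"obel--Prze\'zdziecki \cite{GP}]\label{GPthm}
There is a functor $F$ from graphs to $4$-spaces over $k$ such that, for all graphs $\Gamma$ and $\Gamma'$, the maps $Ff$ with $f\in\Hom(\Gamma,\Gamma')$ form a basis of $\Hom(F\Gamma,F\Gamma')$.
\end{theorem}

Call a $4$-space $T$ \emph{rigid} if it is infinite dimensional and $\End T=k$. In this case $T=\sum_iT_i$, since otherwise $T$ would have an endomorphism of rank one.

There are rigid $4$-spaces of arbitrarily large dimension. Indeed, by \cite{VPH} there are graphs of all cardinalities whose only endomorphism is the identity. If $F\Gamma\cong F\Gamma'$ for two such graphs, then there are homomorphisms between them in both directions, so $\Gamma\cong\Gamma'$. This gives a proper class of non-isomorphic $4$-spaces with endomorphism ring $k$.

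We will also use the following observation. Let $T$ be a $4$-space or a module with $\End T=k$, and let $V$ be a vector space. Then
\begin{equation}\label{scalar}
\text{every morphism $T\to V\otimes T$ has the form $x\mapsto v\otimes x$ with $v\in V$.}
\end{equation}
To see this, choose a basis of $V$. The components of the morphism are scalars, and evaluation at one non-zero element shows that almost all of them vanish.

\section{Marked modules and cells}\label{cells}

In this section and the next one, we fix an algebra $R$ and a precovering class $\mathcal P\subseteq\rmod R$ closed under direct summands. The index $i$ always ranges over $\{1,2,3,4\}$.

\begin{definition}
A \emph{marked module} is an $R$-module $N$ together with $k$-subspaces $N_i^\delta$ ($\delta\in\Ord$) such that $N_i^\beta\subseteq N_i^\delta$ for $\beta\le\delta$. These chains are eventually constant, so a marked module is determined by a set of data. The least ordinal from which all four chains are constant is the \emph{height} of $N$.

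An $R$-homomorphism $f\colon N\to M$ between marked modules is a \emph{$\delta$-map} if $f(N_i^\beta)\subseteq M_i^\beta$ for all $i$ and all $\beta<\delta$. It is a \emph{morphism} if it is a $\delta$-map for every $\delta$. We denote the resulting category by $\mathcal M$.
\end{definition}

The word ``homomorphism'' will refer to the underlying $R$-modules. We identify $\rmod R$ with the full subcategory of $\mathcal M$ where all the subspaces are zero. For $N$ of height $\delta$, let $tN$ be the largest $R$-submodule of $N$ contained in $\bigcap_iN_i^\delta$. Each morphism $N\to M$ maps $tN$ into $tM$.

\begin{definition}
A \emph{cell of level $\delta$} is a marked module $S$ such that
\begin{enumerate}
\item $\partial S=\sum_i\sum_{\beta<\delta}S_i^\beta$ is a submodule, and it is contained in each $S_i^\delta$;
\item $S_i^\beta=tS$ for all $i$ and all $\beta>\delta$;
\item $tS/\partial S$, with the subspaces $S_i^\delta/\partial S$, is a rigid $4$-space.
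\end{enumerate}
\end{definition}

Note that $tS=\sum_iS_i^\delta$. For the rest of this section, suppose that a cell $S_\delta$ of level $\delta$ is given for each ordinal $\delta$, and put $T_\delta=tS_\delta/\partial S_\delta$. The cells will be chosen in Section~\ref{covers}. The following construction approximates a marked module by attaching, at each level, as few cells as possible.

\begin{construction}\label{tower}
Let $N\in\mathcal M$. Fix a $\mathcal P$-precover $P\to N$ of the underlying module, taking the identity if that module belongs to $\mathcal P$. By recursion, we will define vector spaces $V_\beta$, the modules
\[
G_\delta=P\oplus tN\oplus\bigoplus_{\beta<\delta}V_\beta\otimes(S_\beta/\partial S_\beta),
\]
and subspaces $G_i^\beta\subseteq G_{\beta+1}$. Put $X_\delta=\sum_i\sum_{\beta<\delta}G_i^\beta$. We make $G_\delta$ a marked module by using the subspaces $G_i^\beta$ at the levels $\beta<\delta$, and the subspace $X_\delta$ at all the other levels. Let $p\colon G_\delta\to N$ be the precover on $P$, the inclusion on $tN$, and zero on the remaining summands. A homomorphism $z\colon S_\delta\to G_\gamma$ will be called \emph{null} if $z(\partial S_\delta)=0$ and $pz=0$.

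Assume that $G_\delta$ has been defined. Let $H_\delta$ be the vector space of all $\delta$-maps $g\colon S_\delta\to G_\delta$ such that $pg$ is a morphism. Let $H_\delta^0\subseteq H_\delta$ be the sum of the subspace of all morphisms $S_\delta\to G_\delta$ and the subspace of all null homomorphisms. Choose $V_\delta$ so that
\[
H_\delta=H_\delta^0\oplus V_\delta .
\]
For $v\in V_\delta$, define $e_v\colon S_\delta\to G_{\delta+1}$ by $e_v(s)=v(s)+v\otimes\bar s$, where $\bar s=s+\partial S_\delta$. Thus $e_v$ depends linearly on $v$, and it agrees with $v$ on $\partial S_\delta$. Finally, put
\[
G_i^\delta=X_\delta+\sum_{v\in V_\delta}e_v(S_{\delta,i}^\delta),
\]
where $S_{\delta,i}^\delta$ denotes the $i$th subspace of $S_\delta$ at level $\delta$.
\end{construction}

We have $X_{\delta+1}=X_\delta+\sum_ve_v(tS_\delta)$. So each $X_\delta$ is a submodule, and $X_\delta=tG_\delta$. The maps $e_v$ and the inclusions $G_\delta\subseteq G_\gamma$ are morphisms. Since $pe_v=pv$ is a morphism, induction shows that $p$ is a morphism on each $G_\delta$. This justifies the inclusion $H_\delta^0\subseteq H_\delta$. It also shows that $X_\delta$ is contained in
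\[
Y_\delta=\{x\in G_\delta\mid p(x)\in tN\}.
\]
For $\delta\le\gamma$, we write $\pi_\delta\colon G_\gamma\to G_\delta$ for the canonical projection. It is a $\delta$-map, and $p\pi_\delta=p$.

The assignment $v\otimes\bar s\mapsto e_v(s)+X_\delta$ is a well-defined surjection from $V_\delta\otimes T_\delta$ onto $X_{\delta+1}/X_\delta$. Projecting to the last summand of $G_{\delta+1}$, we see that it is injective. We obtain an isomorphism of $4$-spaces
\begin{equation}\label{layer}
V_\delta\otimes T_\delta\cong X_{\delta+1}/X_\delta,
\end{equation}
where the right-hand side carries the subspaces $G_i^\delta/X_\delta$.

Morphisms with domain $G_\gamma$ will be constructed by recursion. At a limit ordinal $\delta$, the union of compatible morphisms on the $G_\beta$ ($\beta<\delta$) is a morphism on $G_\delta$. For the successor steps, we fix a basis of each $V_\delta$ and use the next lemma.

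\begin{lemma}\label{pushout}
Let $f\colon G_\delta\to M$ be a morphism. For each basis vector $v\in V_\delta$, let $m_v\colon S_\delta\to M$ be a morphism that agrees with $fv$ on $\partial S_\delta$. Then $f$ has a unique extension to a morphism $G_{\delta+1}\to M$ with $fe_v=m_v$ for all such $v$.
\end{lemma}

\begin{proof}
We must put $f(v\otimes\bar s)=m_v(s)-fv(s)$, and this is well-defined. Then $f(G_i^\delta)\subseteq M_i^\delta$ and $f(X_{\delta+1})\subseteq M_i^{\delta+1}$, because $f(X_\delta)\subseteq M_i^\delta$ and the $m_v$ are morphisms.
\end{proof}

The two parts of the following lemma express that we have attached enough cells, and not too many.

\begin{lemma}\label{key}
Let $\delta<\gamma$, and let $g\colon S_\delta\to G_\gamma$ be a $\delta$-map.
\begin{enumerate}
\item If $pg$ is a morphism, then there is a morphism $m\colon S_\delta\to G_\gamma$ such that $m-g$ is null.
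\item If $g$ is a null morphism, then $g(tS_\delta)\subseteq X_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $g(\partial S_\delta)\subseteq X_\delta$, the difference $g-\pi_\delta g$ is null. We have $\pi_\delta g\in H_\delta$, so $\pi_\delta g=v+l+z$, where $v\in V_\delta$, $l$ is a morphism, and $z$ is null. As $e_v-v$ is null, we can take $m=e_v+l$.

(ii) The morphism $g$ induces a morphism of $4$-spaces $T_\delta\to X_{\delta+1}/X_\delta$. By \eqref{layer} and \eqref{scalar}, there is $v\in V_\delta$ such that the $\delta$-map $l=g-e_v$ sends $tS_\delta$ into $X_\delta$. Then $\pi_\delta l\colon S_\delta\to G_\delta$ is a morphism, while $\pi_\delta g$ is null. So $v=\pi_\delta e_v=\pi_\delta g-\pi_\delta l$ lies in $H_\delta^0\cap V_\delta=0$. Thus $g=l$.
\end{proof}

In the next lemma, primes indicate the result of Construction~\ref{tower} for another marked module $N'$.

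\begin{lemma}\label{lift}
Let $f\colon G'_\gamma\to N$ be a morphism with $f(Y'_\gamma)\subseteq tN$. Then $f=ph$ for a morphism $h\colon G'_\gamma\to G_\gamma$.
\end{lemma}

\begin{proof}
Let $\sigma\colon tN\to G_0$ be the inclusion of the second summand. We define $h$ on $G'_\delta$ by recursion on $\delta\le\gamma$. On $P'$, we use the precover $P\to N$, and on $tN'\subseteq Y'_\gamma$, we put $h=\sigma f$. This gives a morphism on $G'_0$, since all the distinguished subspaces of $G'_0$ are zero.

Assume that $h$ is defined on $G'_\delta$ with $\delta<\gamma$, and let $v\in V'_\delta$ be a basis vector. The map $e'_v-v$ vanishes on $\partial S_\delta$ and takes its values in $\Ker p'\subseteq Y'_\gamma$. Hence
\[
g=hv+\sigma f(e'_v-v)
\]
is a $\delta$-map that agrees with $hv$ on $\partial S_\delta$, and $pg=fe'_v$ is a morphism. Lemma~\ref{key}(i) gives a morphism $m_v$ such that $m_v-g$ is null. By Lemma~\ref{pushout}, $h$ extends to $G'_{\delta+1}$ with $he'_v=m_v$. Then $ph$ and $f$ agree on $G'_\delta$ and on the images of the $e'_v$, hence on $G'_{\delta+1}$.
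\end{proof}

\begin{lemma}\label{inverse}
Let $u\colon G_\gamma\to G_\gamma$ be a morphism with $pu=p$. Then there is a morphism $w\colon G_\gamma\to G_\gamma$ such that $pw=p$ and $uw$ is the identity on $X_\gamma$.
\end{lemma}

\begin{proof}
By recursion, we define compatible morphisms $w\colon G_\delta\to G_\gamma$ such that $pw=p$ and $uw$ is the identity on $X_\delta$. On $G_0$, we take the inclusion.

Assume that $w$ is defined on $G_\delta$ with $\delta<\gamma$, and let $v\in V_\delta$ be a basis vector. Then $wv$ is a $\delta$-map, and $pwv=pv$ is a morphism. By Lemma~\ref{key}(i), there is a morphism $m$ such that $m-wv$ is null. Consider the morphism $l=um-e_v$. It satisfies $pl=0$. On $\partial S_\delta$ it agrees with $uwv-v$, which vanishes there because $v(\partial S_\delta)\subseteq X_\delta$. So $l$ is null, and $l(tS_\delta)\subseteq X_\delta$ by Lemma~\ref{key}(ii).

It follows that $\pi_\delta l\colon S_\delta\to G_\delta$ is a null morphism. Therefore $m_v=m-w\pi_\delta l$ is a morphism, and $m_v-wv$ is null. For $s\in tS_\delta$, we have
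\[
um_v(s)=e_v(s)+l(s)-uw(l(s))=e_v(s).
\]
By Lemma~\ref{pushout}, $w$ extends to $G_{\delta+1}$ with $we_v=m_v$. The extension satisfies $pw=p$, and $uw$ is the identity on $X_{\delta+1}$.
\end{proof}

\section{Covers of marked modules}\label{covers}

We will now choose the cells so that Construction~\ref{tower} stops for every $N$, and so that $X_\gamma$ then controls the kernel of $p$.

\begin{definition}\label{settled}
A marked module $N$ is \emph{settled at $\gamma$} if there is a homomorphism $r\colon G_\gamma\to G_\gamma$ such that
\[
pr=p,\qquad r\text{ is the identity on }X_\gamma,\qquad r(Y_\gamma)\subseteq X_\gamma .
\]
\end{definition}

\begin{lemma}\label{stop}
Assume that $N$ is settled at $\gamma$. Then $G_\delta=G_\gamma$ as marked modules for all $\delta\ge\gamma$. Moreover, $r$ can be chosen idempotent.
\end{lemma}

\begin{proof}
Let $g\in H_\gamma$. As $pg$ is a morphism, $g(tS_\gamma)\subseteq Y_\gamma$. So $rg$ is a $\gamma$-map sending $tS_\gamma$ into $X_\gamma$, and hence a morphism. Since $g-rg$ is null, $g\in H_\gamma^0$. Thus $V_\gamma=0$ and $G_{\gamma+1}=G_\gamma$. The first claim follows by induction.

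Put $d=1-r$. The image of $d$ lies in $\Ker p\subseteq Y_\gamma$, and $d$ vanishes on $X_\gamma$. So $drd=0$, that is, $d^2=d^3$. Hence $1-d^2=(2-r)r$ is an idempotent, and it has the three required properties.
\end{proof}

\begin{proposition}\label{choice}
The cells $S_\delta$ ($\delta\in\Ord$) can be chosen so that every marked module is settled at some ordinal.
\end{proposition}

\begin{proof}
By global choice, we can list the marked modules as $(N_\alpha\mid\alpha\in\Ord)$ so that each of them occurs unboundedly often. If the height of $N_\alpha$ exceeds $\alpha$, we replace $N_\alpha$ by $0$. Every marked module still occurs in the list. We also use a global choice function for all the choices in Construction~\ref{tower}. Note that $G_\delta$ depends only on the cells of levels $<\delta$.

We define $S_\delta$ by recursion. Write $\delta=2\alpha$ or $\delta=2\alpha+1$, and carry out Construction~\ref{tower} for $N=N_\alpha$ up to $G_\delta$. Take a rigid $4$-space of dimension $\lambda\ge\dim G_\delta+\dim R$, and put
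\[
S_\delta=G_\delta\oplus R^{(\lambda)},\qquad \partial S_\delta=X_\delta,\qquad tS_\delta=Y_\delta\oplus R^{(\lambda)} .
\]
At the levels $<\delta$, we use the subspaces of $G_\delta$, and at the levels $>\delta$, we use $tS_\delta$. Since $tS_\delta/\partial S_\delta$ has dimension $\lambda$, the four subspaces at level $\delta$ can be chosen so that $S_\delta$ is a cell.

The projection $q\colon S_\delta\to G_\delta$ is a $\delta$-map. Moreover, $pq$ is a morphism, because $pq(tS_\delta)\subseteq tN$ and $N$ has height $\le\delta$. Apply Lemma~\ref{key}(i) to $q$, with $\gamma=\delta+1$, and restrict the resulting morphism to the summand $G_\delta$ of $S_\delta$. We obtain a homomorphism $m_\delta\colon G_\delta\to G_{\delta+1}$ such that
\begin{equation}\label{almost}
pm_\delta=p,\qquad m_\delta\text{ is the identity on }X_\delta,\qquad m_\delta(Y_\delta)\subseteq X_{\delta+1}.
\end{equation}

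Now let $\delta=2\alpha$ and $\eta=\delta+1$. We will show that $N=N_\alpha$ is settled at $\eta+1$.

Both $G_\delta/Y_\delta$ and $G_\eta/Y_\eta$ are identified by $p$ with $p(G_0)/tN$. So by \eqref{almost}, $m_\delta$ induces a section of the epimorphism $G_\eta/X_\eta\to G_\eta/Y_\eta$. Thus $Y_\eta/X_\eta$ is a direct summand of $G_\eta/X_\eta$. By the definition of $S_\eta$, the module $T_\eta$ is therefore a direct summand of $S_\eta/\partial S_\eta$.

Let $v\in V_\eta$ be a basis vector. We have $v(\partial S_\eta)\subseteq X_\eta$ and $v(tS_\eta)\subseteq Y_\eta$. By \eqref{almost} for $\eta$, the map $e_v-m_\eta v$ is null and sends $tS_\eta$ into $X_{\eta+1}$. So it induces a homomorphism $T_\eta\to X_{\eta+1}\cap\Ker p$. By the previous paragraph, the latter extends to a homomorphism
\[
z_v\colon S_\eta/\partial S_\eta\to X_{\eta+1}\cap\Ker p .
\]
Define $r\colon G_{\eta+1}\to G_{\eta+1}$ as $m_\eta$ on $G_\eta$, and by $r(v\otimes\bar s)=z_v(\bar s)$ for the basis vectors $v$. Then $pr=p$. For $s\in tS_\eta$, we have $re_v(s)=m_\eta v(s)+z_v(\bar s)=e_v(s)$, so $r$ is the identity on $X_{\eta+1}$. Finally, $r$ maps both summands of
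\[
Y_{\eta+1}=Y_\eta\oplus\bigl(V_\eta\otimes(S_\eta/\partial S_\eta)\bigr)
\]
into $X_{\eta+1}$.
\end{proof}

\begin{theorem}\label{marked}
There is a covering class $\mathcal A$ in $\mathcal M$ such that $\mathcal A\cap\rmod R=\mathcal P$.
\end{theorem}

\begin{proof}
Choose the cells as in Proposition~\ref{choice}. For $N\in\mathcal M$, fix an ordinal $\gamma$ at which $N$ is settled, and an idempotent $r$ as in Lemma~\ref{stop}. By that lemma, nothing changes when $\gamma$ is increased. Put $A_N=r(G_\gamma)$. Then $A_N\cap Y_\gamma=X_\gamma$. In particular, $A_N$ contains all the distinguished subspaces of $G_\gamma$. They make $A_N$ a marked module with $tA_N=X_\gamma$, and both the inclusion $A_N\to G_\gamma$ and $r\colon G_\gamma\to A_N$ are morphisms.

Let $\mathcal A$ be the class of all marked modules isomorphic to some $A_N$. We claim that $p\colon A_N\to N$ is an $\mathcal A$-cover.

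Let $f\colon A_{N'}\to N$ be a morphism, and take $\gamma$ large enough for both $N$ and $N'$. Then $fr'(Y'_\gamma)\subseteq f(tA_{N'})\subseteq tN$. By Lemma~\ref{lift}, $fr'=ph$ for a morphism $h\colon G'_\gamma\to G_\gamma$. The restriction of $rh$ to $A_{N'}$ is a lifting of $f$ to $A_N$. So $p$ is a precover.

Let $\mathcal E$ be the monoid of all $u\in\End_{\mathcal M}A_N$ with $pu=p$. Given $u\in\mathcal E$, apply Lemma~\ref{inverse} to the endomorphism $ur$ of $G_\gamma$ to get $w$. Let $u'\in\mathcal E$ be the restriction of $rw$ to $A_N$. Then $1-uu'$ vanishes on $X_\gamma$, and its image lies in $A_N\cap\Ker p\subseteq X_\gamma$. So $(1-uu')^2=0$, and $uu'$ has the inverse $2-uu'\in\mathcal E$. Thus each element of $\mathcal E$ has a right inverse in $\mathcal E$. Therefore $\mathcal E$ is a group, which proves the claim.

Finally, let $N\in\rmod R$, so that $tN=0$ and $G_0=P$. If $N\in\mathcal P$, then $G_0=N$ and $Y_0=0$. So $N$ is settled at $0$, and $A_N=N$. Conversely, if $N\in\mathcal A$, then $p\colon A_N\to N$ has a section. Its composition with $\pi_0$ is a section of $P\to N$, whence $N\in\mathcal P$.
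\end{proof}

\section{From marked modules to modules}\label{modules}

Theorem~\ref{marked} shows that the analogue of Enochs' conjecture can fail in $\mathcal M$. To transfer it to a module category, we need modules that play the role of the levels.

\begin{lemma}\label{levels}
Assume that WVP fails. Then there are $\Lambda$-modules $B_\delta$ and non-zero linear forms $\varepsilon_\delta\colon B_\delta\to k$ ($\delta\in\Ord$) such that
\begin{enumerate}
\item $\Hom_\Lambda(B_\delta,B_\beta)=0$ for $\delta<\beta$;
\item for $\beta\le\delta$, the space $\Hom_\Lambda(B_\delta,B_\beta)$ is spanned by a map $b_{\beta\delta}$ with $\varepsilon_\beta b_{\beta\delta}=\varepsilon_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the functor of Theorem~\ref{GPthm} to a sequence of graphs that violates WVP. We get modules $B_\delta$ satisfying (i), and non-zero maps $b_{\beta\delta}$ that span the spaces in (ii) and satisfy $b_{\alpha\beta}b_{\beta\delta}=b_{\alpha\delta}$. The images of the maps $b_{0\delta}$ form a descending chain of non-zero subspaces of $B_0$. As this chain is indexed by $\Ord$, it is eventually constant. Choose a linear form $\varepsilon_0$ that does not vanish on its eventual value, and put $\varepsilon_\delta=\varepsilon_0b_{0\delta}$.
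\end{proof}

For an algebra $R$, let
\[
\widetilde R=\begin{pmatrix}\Lambda^4&\Lambda^4\otimes R\\0&R\end{pmatrix},
\]
where $\Lambda^4$ is the product of four copies of $\Lambda$. An $\widetilde R$-module is a system $M=(N,Z_i,\mu_i)$ consisting of an $R$-module $N$, four $\Lambda$-modules $Z_i$, and $k$-linear maps $\mu_i\colon Z_i\to N$. We identify $\rmod R$ with the full subcategory of $\rmod{\widetilde R}$ where all $Z_i$ are zero. If $R$ is finite dimensional, then so is $\widetilde R$.

\begin{theorem}\label{trace}
Assume that WVP fails. Let $R$ be an algebra over a field, and let $\mathcal P\subseteq\rmod R$ be a precovering class closed under direct summands. Then there is a covering class $\mathcal C\subseteq\rmod{\widetilde R}$ such that $\mathcal C\cap\rmod R=\mathcal P$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the class of all $M=(N,Z_i,\mu_i)$ such that $\mu_i\phi\ne0$ for all $i$, all $\delta$, and all non-zero $\phi\in\Hom_\Lambda(B_\delta,Z_i)$. Equivalently, $M$ receives no non-zero maps from the $\widetilde R$-modules that have some $B_\delta$ in the place of one $Z_i$ and zero elsewhere. So $\mathcal F$ is a torsion-free class, and it contains $\rmod R$.

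For $x\in N$, write $\varepsilon_\delta x$ for the linear map $B_\delta\to N$ given by $b\mapsto\varepsilon_\delta(b)x$. Put
\[
N_i^\delta=\{x\in N\mid \varepsilon_\delta x=\mu_i\phi\text{ for some }\phi\in\Hom_\Lambda(B_\delta,Z_i)\}.
\]
These subspaces increase with $\delta$ by Lemma~\ref{levels}(ii). They make $N$ a marked module $\Phi M$, and we obtain a functor $\Phi\colon\mathcal F\to\mathcal M$. We will construct its left adjoint.

Let $N\in\mathcal M$. For each $i$, choose a linearly independent set $\Xi_i\subseteq N$ and a function $\ell=\ell_i\colon\Xi_i\to\Ord$ such that $\{x\in\Xi_i\mid\ell(x)\le\delta\}$ is a basis of $N_i^\delta$ for every $\delta$. Define $\Psi N=(N,Z_i,\mu_i)$, where
\[
Z_i=\bigoplus_{x\in\Xi_i}B_{\ell(x)}
\]
and $\mu_i$ equals $\varepsilon_{\ell(x)}x$ on the $x$th summand.

Consider $\phi\in\Hom_\Lambda(B_\delta,Z_i)$. By Lemma~\ref{levels}, its $x$th component is zero if $\ell(x)>\delta$, and it equals $c_xb_{\ell(x)\delta}$ with $c_x\in k$ otherwise. Evaluating $\phi$ at an element outside $\Ker\varepsilon_\delta$, we see that almost all $c_x$ vanish. Conversely, each such family $(c_x)$ defines a map $\phi$, and
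\[
\mu_i\phi=\varepsilon_\delta\sum_{\ell(x)\le\delta}c_xx .
\]
This shows that $\Psi N\in\mathcal F$ and $\Phi\Psi N=N$.

Now let $M'=(N',Z'_i,\mu'_i)\in\mathcal F$, and let $f\colon N\to\Phi M'$ be a morphism. For each $x\in\Xi_i$, there is $\phi_x\colon B_{\ell(x)}\to Z'_i$ with $\mu'_i\phi_x=\varepsilon_{\ell(x)}f(x)$. It is unique, because $M'\in\mathcal F$. So $f$ extends uniquely to an $\widetilde R$-homomorphism $\Psi N\to M'$. Thus $\Psi$ defines a left adjoint of $\Phi$. The unit of the adjunction is the identity, so $\Psi$ is fully faithful. Clearly, $\Psi$ is the identity on $\rmod R$.

Let $\mathcal A$ be the class from Theorem~\ref{marked}. By Lemma~\ref{adjoint}, $\Psi(\mathcal A)$ is covering in $\mathcal F$, and $\Psi(\mathcal A)\cap\rmod R=\mathcal P$. It remains to apply Lemma~\ref{torsion}.
\end{proof}

\section{The Kronecker case}\label{kronecker}

Theorem~\ref{trace} gives a counterexample to Enochs' conjecture over $\widetilde R$ whenever $\mathcal P$ is not closed under direct limits. We will now move such an example to the Kronecker algebra
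\[
K=\begin{pmatrix}k&k^2\\0&k\end{pmatrix},
\]
whose modules are the pairs of linear maps $U\rightrightarrows V$. Ringel \cite{R} observed that, although $K$ is tame, module categories of wild algebras embed fully into $\rmod K$. The next two lemmas prove the version of this fact that we need.

\begin{lemma}\label{bricks}
There are $K$-modules $E$ and $E'$ of countably infinite dimension such that $\End E=\End E'=k$, $\Hom(E,E')=\Hom(E',E)=0$, and $\Ext^1_K(E,E')$ is infinite dimensional.
\end{lemma}

\begin{proof}
Let $\Pi$ be a set of monic irreducible polynomials in $k[x]$. Let $V_\Pi\subseteq k(x)$ consist of the fractions $f/g$ where $g$ is a product of distinct elements of $\Pi$ and $\deg f\le\deg g$. Let $U_\Pi$ consist of those with $\deg f<\deg g$. The inclusion and the multiplication by $x$ define a $K$-module $E_\Pi=(U_\Pi\rightrightarrows V_\Pi)$. By partial fractions,
\[
E_\Pi/E_\emptyset=\bigoplus_{q\in\Pi}F_q,\qquad\text{where }F_q=E_{\{q\}}/E_\emptyset\ne0 .
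\]

A homomorphism $E_\Pi\to E_{\Pi'}$ is determined by a linear map $\phi\colon V_\Pi\to V_{\Pi'}$ with $\phi(xu)=x\phi(u)$ for $u\in U_\Pi$. For $f$ and $g$ as above, this gives $\phi(f/g)=f\phi(1/g)$. So $\phi$ is the multiplication by $c=\phi(1)\in V_{\Pi'}$, and $c/q\in V_{\Pi'}$ for all $q\in\Pi$. If $\Pi=\Pi'$, then no $q\in\Pi$ divides the reduced denominator of $c$, so $c\in k$. If $\Pi$ is infinite and disjoint from $\Pi'$, then all $q\in\Pi$ divide the numerator of $c$, so $c=0$.

Choose disjoint countably infinite sets $\Pi$ and $\Pi'$, and put $E=E_\Pi$ and $E'=E_{\Pi'}$. For $q\in\Pi$, the module $E_{\Pi'\cup\{q\}}$ is an extension of $F_q$ by $E'$. It is indecomposable, so $\Ext^1_K(F_q,E')\ne0$. In the exact sequence
\[
\Hom(E_\emptyset,E')\to\prod_{q\in\Pi}\Ext^1_K(F_q,E')\to\Ext^1_K(E,E'),
\]
the first term has countable dimension and the second has uncountable dimension. The last claim follows.
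\end{proof}

\begin{lemma}\label{embed}
For each finite dimensional algebra $D$, there is a fully faithful exact functor $\Theta\colon\rmod D\to\rmod K$ that has a right adjoint.
\end{lemma}

\begin{proof}
Let $d_1=1,d_2,\dots,d_n$ be a basis of $D$. By Lemma~\ref{bricks}, there are extensions $0\to E'\to L_j\to E\to0$ ($1\le j\le n$) whose classes $[L_j]$ are linearly independent. Write $L_j=E'\oplus E$ as a vector space, so that $a\in K$ acts by $(y',y)a=(y'a+\xi_j(y,a),\,ya)$.

For $M\in\rmod D$, let $\Theta M=(M\otimes E')\oplus(M\otimes E)$. Here $M\otimes E'$ is a $K$-submodule, and for $m\in M$ and $y\in E$, we put
\[
(0,\,m\otimes y)a=\Bigl(\sum_jmd_j\otimes\xi_j(y,a),\ m\otimes ya\Bigr).
\]
This is a $K$-module structure, because the cocycle identity for the $\xi_j$ is linear. The functor $\Theta$ is faithful and exact, and it preserves direct sums. So it has a right adjoint.

Let $h\colon\Theta M\to\Theta M'$ be a homomorphism. As $\Hom(E',E)=0$, it maps $M\otimes E'$ into $M'\otimes E'$. By \eqref{scalar}, the maps induced on these submodules and on the quotients are $f\otimes1$ and $g\otimes1$, for some linear maps $f,g\colon M\to M'$. For $m\in M$ and a linear form $\psi$ on $M'$, comparison of the induced extensions of $E$ by $E'$ gives
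\[
\sum_j\psi\bigl(f(md_j)\bigr)[L_j]=\sum_j\psi\bigl(g(m)d_j\bigr)[L_j].
\]
Hence $f(md_j)=g(m)d_j$ for all $j$. So $f=g$, and this map is $D$-linear. Finally, $h-\Theta f$ factors through a homomorphism $M\otimes E\to M'\otimes E'$, which must be zero. Thus $\Theta$ is full.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume that WVP fails, and let $K$ be the Kronecker algebra over any field. Then there is a covering class in $\rmod K$ that is not closed under unions of countable chains.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the class of all direct summands of direct sums of finite dimensional $K$-modules. It is precovering, as it has the form $\Add M$ for a module $M$. The module $E$ from Lemma~\ref{bricks} is the union of a countable chain of finite dimensional submodules $E_n\in\mathcal P$. However, $E\notin\mathcal P$. Otherwise some non-zero endomorphism of $E$ would factor through a finite dimensional module, which is impossible since $\End E=k$.

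By Theorem~\ref{trace}, there is a covering class $\mathcal C\subseteq\rmod{\widetilde K}$ that contains all the $E_n$, but not $E$. Let $\Theta$ be the functor of Lemma~\ref{embed} for $D=\widetilde K$. Then $\Theta(\mathcal C)$ is covering in $\rmod K$ by Lemma~\ref{adjoint}. It contains the chain of the modules $\Theta E_n$, but not its union $\Theta E$.
\end{proof}

\begin{corollary}\label{strength}
Let $K$ be the Kronecker algebra over the field with two elements, so $K$ has $16$ elements.
\begin{enumerate}
\item If every covering class of $K$-modules is closed under direct limits, then $\Ord$ is Woodin.
\item Let $\varphi$ be a first-order sentence of set theory that is consistent with ZFC. Then $\mathrm{GBC}+\varphi$ is consistent with the failure of Enochs' conjecture for $K$.
\item Let $\kappa$ be an inaccessible cardinal that is not Woodin. Then the category of $K$-modules of cardinality $<\kappa$ has a covering class that is not closed under countable direct limits.
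\end{enumerate}
\end{corollary}

\begin{proof}
(i) This follows from Theorem~\ref{main} and Wilson's theorem.

(ii) The theory $\mathrm{GBC}+\varphi$ is consistent, since GBC is conservative over ZFC. Assume that it proves the conjecture for $K$. By (i), it proves that $\Ord$ is Woodin. Hence it proves that each closed unbounded class of ordinals contains an inaccessible cardinal, cf.\ \cite[\S26]{Ka}. By the reflection theorem, it then proves that $V_\kappa\models\varphi$ for some inaccessible $\kappa$. For such $\kappa$, the pair $(V_\kappa,V_{\kappa+1})$ is a model of $\mathrm{GBC}+\varphi$. This contradicts G\"odel's second incompleteness theorem.

(iii) The pair $(V_\kappa,V_{\kappa+1})$ is a model of GBC in which $\Ord$ is not Woodin, see \cite{W}. Apply Theorem~\ref{main} in this model.
\end{proof}

\section{Open problems}

{\it Problem 1}: Does WVP imply Enochs' conjecture? By Theorem~\ref{main}, a positive answer would make the conjecture equivalent both to WVP and to its own restriction to one finite ring.

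\medskip
{\it Problem 2}: If WVP fails, is there a covering class of abelian groups that is not closed under direct limits? Construction~\ref{tower} needs a base field in order to choose the complements $V_\delta$.

\medskip
{\it Problem 3}: Can global choice be removed from Theorem~\ref{main}? That is, does a definable counterexample to WVP yield, in ZFC, a definable counterexample to the conjecture? Our proof gives one when the universe has a definable well-ordering.

\end{document}
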